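\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\ind}{\mathrm{index}\,}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{prf}[1][]{\begin{trivlist}\item[]{\bf Proof#1: }}{\hfill$\blacksquare$\end{trivlist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Real index and orientations for associative submanifolds with boundary}
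\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
Gayet and Witt computed the virtual dimension of the space of compact associatives $Y$ in a $G_2$--manifold $M$ with boundary in a coassociative, or $\psi$--positive, submanifold $X$. We show that $\psi$--positivity along the boundary is also necessary for ellipticity, and we determine the whole virtual tangent bundle as a class in real $K$--theory. For embedded $Y$, its first Stiefel--Whitney class is the sum of the orientation character of $H^*(Y;\R)$ and a self--linking invariant of $X\subset M$. Both terms occur. In particular, we find a compact holonomy $G_2$--manifold and a spin coassociative for which an unobstructed component of the moduli space is a Klein bottle.

\section{Introduction}
The associative and coassociative submanifolds of Harvey and Lawson~\cite{HL} are often compared with holomorphic curves and lagrangians. By work of McLean~\cite{McL}, extended to $G_2$--structures with torsion by Akbulut and Salur~\cite{AkSa}, deformations of a closed associative are governed by a Dirac operator of index zero. Gayet and Witt~\cite{GW} carried the comparison over to boundary problems. If the boundary of a compact associative $Y$ moves in a coassociative $X$, they proved that the linearised problem is elliptic, and that
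\begin{equation}\label{gw}
\ind(X,Y)=\ind(\overline\partial_{\nu_X})=\int_{\partial Y}c_1(\nu_X)+\frac12\chi(\partial Y),
\end{equation}
where $\nu_X$ is the normal bundle of $\partial Y$ in $X$. They also allowed any $4$--fold $X$ which is {\em $\psi$--positive}, meaning that the $4$--form $\psi$ of the $G_2$--structure restricts to a volume form on $X$. Subsequently, Gayet~\cite{Ga} obtained smooth moduli spaces by perturbing $X$, and Leung, Wang and Zhu~\cite{LWZ} constructed solutions from holomorphic curves. A survey is given in~\cite{Ko}.

\bigskip

The integer~(\ref{gw}) is only the rank of a finer invariant. A family $\mc Y\to B$ of associatives has an index $\Ind(X,\mc Y)\in KO(B)$, which on the unobstructed part of the moduli space is the class of the tangent bundle. Its first Stiefel--Whitney class obstructs orientability, and thus any count with signs. For holomorphic discs, the moduli spaces are orientable if the lagrangian is relatively spin~\cite{FOOO}. For closed associatives, orientations were constructed by Joyce~\cite{Jo}, see also~\cite{JU}. To our knowledge, neither the real index nor its first Stiefel--Whitney class has been determined in the presence of a boundary. The proof of~(\ref{gw}) in~\cite{GW}, like Freed's index theorem for local boundary conditions~\cite{Fr}, rests on the splitting into half--spinors along the boundary. Here this splitting exists only after complexification, which loses the orientation.

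\bigskip

In this paper we compute the real index of an arbitrary family. We first show that the problem is Fredholm exactly when $X$ is $4$--dimensional and $\psi$--positive along $\partial Y$ (Proposition~\ref{sharp}). In that case $X$ defines, over $\partial\mc Y$, a unit section of the bundle of anti--self--dual $2$--forms on the normal spaces. We extend it generically to $\mc Y$. Its zero set $\mc Z$ comes with a $KO$--oriented map $p:\mc Z\to B$, and our main result (Theorem~\ref{main}) reads
$$
\Ind(X,\mc Y)=p_!(1)\in KO(B),\qquad \Ind(X,\mc Y)\otimes\C=\Ind(\overline\partial_{\nu_X})\in K(B).
$$
If $B$ is a point, the second identity is~(\ref{gw}). From the first we derive the answer to the orientability question (Theorem~\ref{orient}): along any loop of immersed associatives,
$$
w_1\big(\Ind(X,\mc Y)\big)=\epsilon+\lambda(\Phi)+\tau\in\Z_2.
$$
Here $\epsilon$ records whether the monodromy reverses the orientation of $H^*(Y;\R)$, and $\lambda(\Phi)$ is the self--linking number in $M$ of the $3$--cycle $\Phi$ swept out in $X$ by the boundaries. The term $\tau$ counts twisted double circles, and is zero if the boundaries are embedded. In contrast with the lagrangian case, $w_2(X)$ does not appear, and a spin structure on $X$ does not help. Indeed, Section~\ref{examples} exhibits an unobstructed moduli component $\RP^2$ with $X\cong S^2\times S^2$ in a compact torsion--free $G_2$--manifold, and a Klein bottle with $X\cong T^2\times S^2$ in a compact holonomy $G_2$--manifold. We do not address compactness, nor the choice of a preferred orientation where one exists.

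\bigskip

The idea of localising an index at the zeros of a mass term goes back to Jackiw and Rebbi~\cite{JR} and Callias~\cite{Ca}. Our starting point is that $X$ supplies such a term, for which the boundary integral in Green's formula has the right sign. This reduces the problem to the Atiyah--Singer theorem for real families~\cite{AS}.

\section{The algebra of associative planes}
\subsection{Linear algebra}
We use the conventions of~\cite{GW}. A {\em $G_2$--manifold} is a $7$--manifold $M$ with a $3$--form $\varphi$ modelled at each point on
$$
\varphi_0=e^{123}+e^1\wedge(e^{45}+e^{67})+e^2\wedge(e^{46}-e^{57})-e^3\wedge(e^{47}+e^{56}).
$$
No condition on the torsion is imposed. The form $\varphi$ determines a metric, a spin structure, the $4$--form $\psi=\star\varphi$, and a cross product with $\langle u\times v,w\rangle=\varphi(u,v,w)$. A $3$--plane is {\em associative} if it is closed under $\times$, and is then oriented by $\varphi$. A $4$--plane is {\em coassociative} if $\varphi$ vanishes on it.

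\bigskip

Let $T\subset\R^7$ be associative and $\nu=T^\perp$. The skew endomorphisms $c(\xi)=\xi\times$ of $\nu$, $\xi\in T$, satisfy
\begin{equation}\label{cliff}
c(\xi)^2=-|\xi|^2,\qquad c(u)c(v)c(w)=1
\end{equation}
for every positive orthonormal basis $(u,v,w)$ of $T$. Thus we may identify $T$ with $\mathrm{Im}\,\Hh$, $\nu$ with $\Hh$, and $c$ with right multiplication. We have $\mf{so}(\nu)=\Lambda^+\oplus\Lambda^-$, where $\Lambda^+=c(T)$ and $\Lambda^-$ consists of the left multiplications by imaginary quaternions. The two summands commute, and we norm them so that $\omega^2=-|\omega|^2$. A non--zero $a\in\nu$ defines an isometry
$$
\theta_a:\Lambda^+\to\Lambda^-,\qquad(\theta_a\omega)(a)=\omega(a),
$$
which in quaternionic terms is $\xi\mapsto a\xi a^{-1}$. We orient $\Lambda^+$ by $c$ and $\Lambda^-$ by $\theta_a$. These notions make sense for every oriented euclidean bundle $\nu$ of rank $4$.

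\begin{lem}\label{planes}
For an oriented $2$--plane $L\subset\nu$ there is a unique unit vector $n_L\in T$ such that $c(n_L)$ acts on $L$ as the positive quarter turn. The plane $L$ is stable under $c(\xi)$ if and only if $\xi\in\R n_L$. If $(u,v,w)$ and $(a,b)$ are positive orthonormal bases of $T$ and $L$, then
$$
\psi(v,w,a,b)=\langle u,n_L\rangle.
$$
\end{lem}
\begin{prf}
The map $\xi\mapsto c(\xi)a$ is an isometry of $T$ onto $a^\perp\subset\nu$. Solving $c(n_L)a=b$ gives the first two claims. For the third we may take $(u,v,w)=(e_1,e_2,e_3)$. On $\nu$, both $\psi(e_2,e_3,\cdot,\cdot)$ and $\varphi(e_1,\cdot,\cdot)$ equal $e^{45}+e^{67}$. Hence $\psi(v,w,a,b)=\langle c(u)a,c(n_L)a\rangle=\langle u,n_L\rangle$.
\end{prf}

\subsection{Spin structures}\label{spin}
The bundles $\nu$, $\Lambda^+$ and $\Lambda^-$ over $BSO(4)$ have the same $w_2$, and $BSO(4)$ is simply--connected. Therefore each of
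$$
\Lambda^+\oplus\nu,\qquad\Lambda^-\oplus\nu,\qquad\Lambda^+-\Lambda^-
$$
has exactly one spin structure which is natural in $\nu$. By uniqueness, the third is the difference of the first two, and the first is the one induced on $T\oplus\nu$ by $SO(4)\subset G_2\subset Spin(7)$. If $\nu$ has a nowhere vanishing section $a$, the same argument on $BSO(3)$ shows that $\theta_a\oplus\mathrm{Id}$ carries the first to the second.

\section{The boundary problem}
\subsection{Ellipticity}
Let $Y$ be a compact immersed associative with normal bundle $\nu$, whose non--empty boundary maps to a submanifold $X\subset M$ of any dimension. We write $u$ for the inward unit normal of $\partial Y$ in $Y$, put $J=c(u)$, and assume that $u$ is nowhere tangent to $X$. The projection of $TX$ to $\nu_{|\partial Y}$ is then a subbundle $\nu_X$ of rank $\dim X-2$. The linearised deformation problem (cf.~\cite{GW}, Section 3, and~\cite{Ga}) is
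$$
\mb D_X:\{s\in H^1(Y,\nu)\,|\,s_{|\partial Y}\in\nu_X\}\to L^2(Y,\nu),\qquad s\mapsto\mb Ds,
$$
where $\mb D=\sum c(e_i)\nabla_{e_i}$ up to a term of order $0$. The sufficiency in the next statement is due to Gayet and Witt (\cite{GW}, Thm.\ 4.4 and Prop.\ 5.4).

\begin{prp}\label{sharp}
The operator $\mb D_X$ is Fredholm if and only if $\dim X=4$ and $\psi_{|T_yX}\not=0$ for all $y\in\partial Y$.
\end{prp}
\begin{prf}
An elliptic operator with a local boundary condition is Fredholm if and only if the Shapiro--Lopatinskii condition holds (\cite{WRL}, Chapter 9). To spell this out, let $v\in T_y\partial Y$ be a unit vector, $w=u\times v$, and $r$ the inward coordinate. By~(\ref{cliff}), the model equation $c(u)\partial_rs+ic(v)s=0$ is $\partial_rs=-ic(w)s$. The initial values of its decaying solutions form the complex $2$--plane
$$
\{a+ic(w)a\,|\,a\in\nu_y\}.
$$
The condition requires this plane to be complementary to $\nu_X\otimes\C$ for every $v$. Equivalently, $\nu_X$ has rank $2$ and is stable under no $c(w)$ with $0\not=w\in T_y\partial Y$. By Lemma~\ref{planes}, this means $\psi(v,w,a,b)\not=0$ for a basis $a,b$ of $\nu_X$. Finally, $T_yX$ has a basis $v,\,w,\,a+\alpha u,\,b+\beta u$ with $\alpha,\beta\in\R$, and $\psi(u,v,w,\cdot)=0$.
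\end{prf}

We assume this condition from now on, and orient $TX\cong T\partial Y\oplus\nu_X$ by $\psi$. Then $\langle u,n_{\nu_X}\rangle>0$. The rotation of $n_{\nu_X}$ into $u$ along the shortest arc lifts to $\exp(\Lambda^+)\subset SO(\nu)$. It deforms $\nu_X$ canonically, through elliptic boundary conditions, into a $J$--complex line bundle $L$. If $X$ is coassociative, then $L=\nu_X$. Neither this homotopy nor a change of the term of order $0$ affects the index, also in families.

\bigskip

We call $Y$ {\em unobstructed} if $\mb D_X$ is onto. By the implicit function theorem, the moduli space $\mf M_X$ of embedded associatives with boundary in $X$ is a manifold near an unobstructed point, with tangent space $\ker\mb D_X$ (cf.~\cite{Ga}).

\subsection{Families}\label{families}
Let $B$ be a closed manifold. A {\em family of associatives} is a smooth bundle $\pi:\mc Y\to B$ of compact $3$--manifolds together with a smooth map $f:\mc Y\to M$ whose restriction to each fibre is an immersion as above. The operators $\mb D_X$ form a continuous Fredholm family between real Hilbert bundles, whose index we denote by $\Ind(X,\mc Y)\in KO(B)$. It depends only on the following linear datum.

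\begin{definition}
{\rm A {\em boundary datum} over $B$ consists of a bundle $\mc Y\to B$ of compact oriented riemannian $3$--manifolds with vertical tangent bundle $T$, a euclidean bundle $\nu\to\mc Y$ of rank $4$ with a map $c:T\to\mf{so}(\nu)$ satisfying~(\ref{cliff}), and a $J$--stable subbundle $L\subset\nu_{|\partial\mc Y}$ of rank $2$.}
\end{definition}

Put $\mu=L^\perp$. We choose a formally self--adjoint fibrewise Dirac operator $\mb D$ on $\nu$, and write $\mb D_L$ for its restriction to the space $H^1_L$ of $H^1$--sections with boundary values in $L$. Green's formula is
\begin{equation}\label{green}
\langle\mb Ds,s'\rangle-\langle s,\mb Ds'\rangle=-\int_{\partial Y}\langle Js,s'\rangle.
\end{equation}
As $L$ and $\mu$ are $J$--stable and both elliptic, the Hilbert space adjoint of $\mb D_L$ is $\mb D_\mu$ (\cite{BB}, Section 7). For $0\not=v\in T\partial Y$, the map $c(v)$ anticommutes with $J$ and exchanges $L$ and $\mu$. This has two consequences. Firstly, $\overline\mu\cong L\otimes_\C T\partial Y$, as in~\cite{GW}, Lemma 3.2. Secondly, the endomorphism
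\begin{equation}\label{omegaL}
\omega_L=(-J)_{|L}\oplus J_{|\mu}
\end{equation}
commutes with $c(T)$, and so is a unit section of $\Lambda^-_{|\partial\mc Y}$. Note that $\omega_L=\theta_a(-J)$ for every non--zero $a\in L$.

\begin{ex}
Every bundle $\mc Y\to B$ carries the {\em de Rham datum}
$$
\nu=\R\oplus T,\qquad c(\xi)(h,\alpha)=(-\langle\xi,\alpha\rangle,\,h\xi-\xi\times\alpha),\qquad L=\R\oplus\R u.
$$
Viewing $\alpha$ as a $1$--form, we have $\mb D(h,\alpha)=(d^*\alpha,\,dh-\star d\alpha)$. The condition $L$ says that $\alpha$ pulls back to zero on $\partial Y$, and the condition $\mu$ that $h=\alpha(u)=0$ there. In both cases $\langle dh,\star d\alpha\rangle=\int_{\partial Y}h\,d\alpha=0$, so the solutions satisfy $dh=0$, $d\alpha=0$ and $d^*\alpha=0$. Hodge theory gives $\ker\mb D_L=H^0(Y)\oplus H^1(Y,\partial Y)$ and $\ker\mb D_\mu=H^0(Y,\partial Y)\oplus H^1(Y)$. By Lefschetz duality,
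\begin{equation}\label{derham}
\Ind\mb D_L=\sum_j(-1)^j\big[H^j(Y_b;\R)\big]\in KO(B).
\end{equation}
The map $\theta_{(1,0)}\circ c$ identifies $T$ with $\Lambda^-$, and the outward normal $-u$ with $\omega_L$.
\end{ex}

\section{The real index}
Fix a boundary datum. Extend $\omega_L$ to a section $\omega$ of $\Lambda^-\to\mc Y$ transverse to zero, and let $\mc Z=\omega^{-1}(0)$. This is a closed manifold of dimension $\dim B$ in the interior of $\mc Y$. The projection $p:\mc Z\to B$ satisfies
$$
T\mc Z-p^*TB\cong T-\Lambda^-\cong\Lambda^+-\Lambda^-,
$$
so that Section~\ref{spin} provides a Gysin map $p_!:KO(\mc Z)\to KO(B)$. Explicitly, one lifts $p$ to an embedding into $B\times\R^{8k}$, multiplies by the Thom class of the spin normal bundle, and applies Bott periodicity. If $B$ is a point, $p_!(1)$ is the signed number of zeros of $\omega$.

\bigskip

We shall compare $\mb D_L$ with a bounded operator. The following lemma is an elementary relative of the positivity criterion for Kasparov products (cf.~\cite{Ku}).

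\begin{lem}\label{compare}
Let $\mb Q$ be a continuous family of bounded Fredholm operators on the real spaces $L^2(Y_b,\nu)$. Suppose that for some constant $C$,
\begin{equation}\label{positive}
\begin{array}{ll}
\langle\mb Ds,\mb Qs\rangle\geq-C\|s\|^2&\mbox{for }s\in H^1_L,\\[2pt]
\langle\mb Ds,\mb Q^*s\rangle\geq-C\|s\|^2&\mbox{for }s\in H^1_\mu,
\end{array}
\end{equation}
where the norms are those of $L^2$. Then $\Ind\mb D_L=\Ind\mb Q$ in $KO(B)$.
\end{lem}
\begin{prf}
Choose a finite rank bundle $E_0\to B$ and a map $j:E_0\to L^2$ such that $\mb Q+j:L^2\oplus E_0\to L^2$ is onto. Let $E_1$ be its kernel, so that $\Ind\mb Q=[E_1]-[E_0]$. Adjoining the orthogonal projection $(q,q')$ onto $E_1$ gives an isomorphism
$$
\widetilde{\mb Q}=\begin{pmatrix}\mb Q&j\\ q&q'\end{pmatrix}:L^2\oplus E_0\to L^2\oplus E_1.
$$
Invertibility is an open condition. We may therefore perturb $j$ and $q^*$ into smooth bundle maps with values in smooth sections vanishing near the boundary. Let $\widetilde{\mb D}=\mb D_L\oplus0:H^1_L\oplus E_0\to L^2\oplus E_1$. For $x=(s,e)$ we find
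$$
\langle\widetilde{\mb D}x,\widetilde{\mb Q}x\rangle=\langle\mb Ds,\mb Qs\rangle+\langle s,\mb Dje\rangle\geq-C'\|x\|^2.
$$
If $\delta>0$ satisfies $\|\widetilde{\mb Q}^{-1}\|\leq1/\delta$ on $B$, then for $m>0$
$$
\|(\widetilde{\mb D}+m\widetilde{\mb Q})x\|^2\geq(m^2\delta^2-2mC')\|x\|^2.
$$
The adjoint has domain $H^1_\mu\oplus E_1$, and satisfies an estimate of the same form by the second line of~(\ref{positive}). Thus $\widetilde{\mb D}+m\widetilde{\mb Q}$ is invertible over all of $B$ for large $m$. By Rellich's lemma it is a compact perturbation of $\widetilde{\mb D}$. Hence $0=\Ind\widetilde{\mb D}=\Ind\mb D_L+[E_0]-[E_1]$.
\end{prf}

We can now prove the main result. We denote by $\overline\partial_L$ the family of Cauchy--Riemann operators on $L$ along the fibres of $\partial\mc Y\to B$.

\begin{thm}\label{main}
For every boundary datum,
\begin{enumerate}
\item $\Ind\mb D_L=p_!(1)$ in $KO(B)$;
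\item $\Ind\mb D_L\otimes\C=\Ind\overline\partial_L$ in $K(B)$.
\end{enumerate}
In particular, these formulae compute $\Ind(X,\mc Y)$ for every family of associatives whose deformation problem is Fredholm.
\end{thm}
\begin{prf}
Choose $\rho\in C^\infty(\mc Y)$ supported in the interior and equal to $1$ near $\mc Z$. Let $\mb A$ be a family of real pseudo--differential operators of order $0$, with Schwartz kernels compactly supported in the interior and principal symbol $\rho^2\,ic(\xi)/|\xi|$. Put
$$
\mb Q=\omega+\mb A.
$$
The two summands of its principal symbol $\sigma$ commute, the first being skew--hermitian and the second hermitian. Hence $\sigma^*\sigma=|\omega|^2+\rho^4>0$. So $\mb Q$ is elliptic, and near the boundary it is a bundle automorphism. It is therefore Fredholm on $L^2$.

\bigskip

Let us check~(\ref{positive}). Since $\omega$ commutes with $c$, the commutator $[\mb D,\omega]$ has order $0$. Taking $s'=\omega s$ in~(\ref{green}) and using $\omega^*=-\omega$ gives
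$$
2\langle\mb Ds,\omega s\rangle=\langle s,[\mb D,\omega]s\rangle-\int_{\partial Y}\langle Js,\omega_Ls\rangle.
$$
By~(\ref{omegaL}), the last term contributes $+\int_{\partial Y}|s|^2$ for $s\in H^1_L$ and $-\int_{\partial Y}|s|^2$ for $s\in H^1_\mu$. Thus $\omega$ satisfies both inequalities. Next, $\mb A^*\mb D$ and $\mb A\mb D$ have principal symbol $\rho^2|\xi|$. Up to bounded operators they equal $\mb G^*\mb G$, where $\mb G$ is supported in the interior and has symbol $\rho|\xi|^{1/2}$. So $\mb A$ satisfies both inequalities as well, and Lemma~\ref{compare} yields $\Ind\mb D_L=\Ind\mb Q$.

\bigskip

The family $\mb Q$ extends by the identity to the fibrewise double of $\mc Y$, if the target bundle is glued by $\omega_L$. We may therefore apply the Atiyah--Singer theorem for real families~\cite{AS}: the analytical index in $KO(B)$ is the topological index of the symbol class in compactly supported $KR$--theory. Write $iE$ for a real bundle $E$ with the involution $-1$. The symbol class of $\mb Q$ lives on $iT$ over the interior of $\mc Y$, and is represented by
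\begin{equation}\label{symbol}
\omega+ic(\xi):\nu\otimes\C\to\nu\otimes\C.
\end{equation}
Its support is $\mc Z$, and a tubular neighbourhood of $\mc Z$ is $(\Lambda^-\oplus iT)_{|\mc Z}$. There,~(\ref{symbol}) becomes $(\eta,\xi)\mapsto\eta+ic(\xi)$. The operators
$$
\begin{pmatrix}0&\eta\\ \eta&0\end{pmatrix},\qquad\begin{pmatrix}0&-c(\xi)\\ c(\xi)&0\end{pmatrix}
$$
anticommute and have squares $-|\eta|^2$ and $|\xi|^2$. They make $\nu\oplus\nu$ a graded module over $Cl_{3,3}\cong\mathrm{End}(\R^8)$, irreducible since it has rank $8$. Consequently,~(\ref{symbol}) is the $KR$--Thom class of a spin structure on $\Lambda^-\oplus iT$ which is natural in $\nu$ (\cite{At1}, Section 4, and~\cite{At2}, Section 6).

To take the topological index, embed $\mc Y$ fibrewise in $B\times\R^{8k}$ with normal bundle $E$, multiply by the Thom class of $E\oplus iE$, and apply periodicity on $B\times(\R^{8k}\oplus i\R^{8k})$. Thom classes are multiplicative, so the product is the Thom class of
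$$
\Lambda^-\oplus iT\oplus E\oplus iE=(\Lambda^-\oplus E)\oplus i\R^{8k}.
$$
But $\Lambda^-\oplus E$ is the normal bundle of $\mc Z$ in $B\times\R^{8k}$. Cancelling $i\R^{8k}$, and using the uniqueness of natural spin structures, we obtain $\Ind\mb D_L=\pm p_!(1)$, with a universal sign depending only on orientation conventions. For the de Rham datum on the $3$--ball, the index is $1$ by~(\ref{derham}), and so is the signed number of zeros of an outward vector field. This proves the first formula.

\bigskip

For the second, choose a collar $\partial\mc Y\times[0,2]$ with coordinate $r$, and arrange that $|\omega|\leq1$ everywhere, with equality on the collar. Let $h=r$ on the collar and $h=2$ elsewhere. In complex $K$--theory we may deform~(\ref{symbol}) through
$$
\omega+ic(\xi)+ith,\qquad0\leq t\leq1.
$$
The eigenvalues are $\pm|\xi|+i(th\pm|\omega|)$, so the supports stay in a compact set away from the boundary. For $t=1$ the support is $\{\xi=0,\,r=1\}$, and only the $(-i)$--eigenbundle $L^{1,0}\oplus\mu^{0,1}$ of $\omega$ contributes. Write $\xi=\xi_uu+\xi'$ with $\xi'\in T\partial Y$, and $z=\xi_u+i(r-1)$. On this eigenbundle the symbol is
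$$
\begin{pmatrix}-\overline z&\sigma'^*\\ \sigma'&z\end{pmatrix},\qquad\sigma'=ic(\xi'):L^{1,0}\to\mu^{0,1}\cong L\otimes_\C T\partial Y.
$$
Up to a constant factor $\sigma'$ is the symbol of $\overline\partial_L$, and the matrix is its product with a Bott generator in the variable $z$. The topological index is therefore $\pm\Ind\overline\partial_L$. The sign is again universal, and the de Rham datum on the ball shows that it is $+$.
\end{prf}

\begin{rmk}
Since only the boundary datum enters, $\varphi$ and $X$ may vary with $b\in B$. By the cohomological form of the families index theorem, the Pontryagin character of $\Ind(X,\mc Y)$ is the fibre integral of $e^{c_1(\nu_X)}\mathrm{Td}(T\partial Y)$ over $\partial\mc Y\to B$. So the rational characteristic classes are determined on the boundary. The class $w_1$ requires the first formula, because $\widetilde K(S^1)=0$.
\end{rmk}

\section{Orientations}
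\subsection{Three invariants of a loop}
In this section we fix $(M,\varphi)$ and an embedded $\psi$--positive $4$--fold $X$ without boundary. Neither needs to be compact. A {\em loop} is a family of associatives $(f,\pi):\mc Y\to M\times S^1$, with fibre $Y$ and boundary in $X$. We regard $w_1\big(\Ind(X,\mc Y)\big)$ as an element of $\Z_2$.

\bigskip

Firstly, let $(-1)^\epsilon$ be the sign of the determinant of the monodromy acting on $H^*(Y;\R)$.

Secondly, the {\em flux} $\Phi=f_*[\partial\mc Y]$ lies in
$$
\mc K=\ker\big(H_3(X;\Z)\to H_3(M;\Z)\big).
$$
Any class in $\mc K$ is represented by a closed oriented embedded hypersurface $F\subset X$. Let $F^+$ be a disjoint parallel copy of $F$ in $X$, and put
$$
\lambda(F)=\mathrm{lk}_M(F,F^+)\bmod2.
$$
For embeddings into $S^7$, this is the parity of the diagonal of the Seifert form studied by Crowley and Skopenkov~\cite{CS}.

Thirdly, a self--transverse immersion of a closed oriented $3$--manifold $P$ into $X\times S^1$ has finitely many double circles and no triple points. Call a double circle {\em twisted} if its preimage is connected, and let $\tau(P)$ be the number of twisted circles modulo $2$. For a loop, we let $\tau=\tau(\partial\mc Y)$, computed after any small self--transverse perturbation of the immersion $(f,\pi)$. If all the boundaries are embedded, then $\tau=0$.

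\begin{thm}\label{orient}
The number $\lambda(F)$ depends only on the class of $F$, and defines a homomorphism $\lambda:\mc K\to\Z_2$. For every loop,
$$
w_1\big(\Ind(X,\mc Y)\big)=\epsilon+\lambda(\Phi)+\tau.
$$
\end{thm}

The proof occupies the rest of this section. It compares the normal bundle with the de Rham datum, in the spirit of Joyce's treatment of closed associatives by flags~\cite{Jo}.

\subsection{Zero sets as spin circles}
Let $V$ be a compact oriented $4$--manifold and $\nu\to V$ an oriented euclidean bundle of rank $4$, and fix a spin structure on $TV\oplus\nu$. Let $\omega^\pm$ be a section of $\Lambda^\pm$ which is transverse to zero and does not vanish on $\partial V$. Its zero set $Z$ satisfies $TZ\oplus(\Lambda^\pm\oplus\nu)\cong TV\oplus\nu$, and so inherits a spin structure. We write $[\omega^\pm]\in\Omega_1^{Spin}=\Z_2$ for its bordism class, which depends only on the boundary values of $\omega^\pm$.

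\begin{lem}\label{hopf}
Let $a$ be a section of $\nu$ transverse to zero. Assume that $a\not=0$ and $\omega^-=\theta_a\omega^+$ along $\partial V$. Then
$$
[\omega^+]+[\omega^-]=\#\,a^{-1}(0)\bmod2.
$$
For closed $V$, this number is $w_4(\nu)[V]$.
\end{lem}
\begin{prf}
Trivialise $\nu$ on small balls around the zeros of $a$, and take $\omega^+$ to be a non--zero constant on each ball. Outside the balls take $\omega^-=\theta_a\omega^+$. There the two zero sets agree as spin manifolds, by Section~\ref{spin}. On the boundary of a ball, $a/|a|$ has degree $\pm1$. As $a\mapsto a\xi a^{-1}$ is the Hopf map, $\omega^-$ represents a generator of $\pi_3(S^2)$ on this sphere. The zero set of an extension over the ball is then a framed link representing its suspension, which is the generator of $\pi_4(S^3)\cong\Omega_1^{Spin}$. So each ball contributes $1$.
\end{prf}

For a loop, take $V=\mc Y$. We give $T\mc Y\oplus\nu\cong f^*TM\oplus\R$ the spin structure coming from $M$; this amounts to using the non--bounding spin structure on $S^1$. Let $\omega^-$ extend $\omega_L$ and $\omega^+$ extend $-J$. We claim that
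\begin{equation}\label{circles}
[\omega^-]=\ind(X,Y)+w_1\big(\Ind(X,\mc Y)\big),\qquad[\omega^+]=\chi(Y)+\epsilon
\end{equation}
in $\Z_2$. Indeed, the Gysin map $KO(S^1)\to KO^{-1}(pt)=\Z_2$ of the non--bounding circle is the mod $2$ index of the twisted operator $d/dt$. It is $1$ on the trivial line and $0$ on the M\"obius line, hence equals $\mathrm{rank}+w_1$. By functoriality it sends $p_!(1)$ to the spin bordism class of $\mc Z$. The first identity thus follows from Theorem~\ref{main}. The second follows from the same theorem for the de Rham datum, together with~(\ref{derham}).

\subsection{A bordism invariant}
Let $N$ be the normal bundle of $X$ in $M$. By a {\em cycle} we mean a closed oriented $3$--manifold $P$, a map $g:P\to X$ with $g_*[P]\in\mc K$, an oriented plane bundle $L\to P$, and an oriented stable isomorphism $TP\oplus L\cong g^*TX\oplus\R$. Bordisms are $4$--manifolds carrying the same stable structure. An immersion $P\to X\times S^1$ whose projection is null--homologous in $M$ defines a cycle, with $L$ its normal bundle.

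For any cycle, $TP\oplus L\oplus g^*N\cong g^*TM\oplus\R$ is spin. We close up $P$ in two ways.
\begin{itemize}
\item A {\em filling} is a compact oriented $W$ with $\partial W=P$ and a map $f:W\to M$ extending $g$. It exists because $\Omega_3^{SO}(M)=H_3(M;\Z)$. Its stable normal bundle $f^*TM-TW$ restricts to $L\oplus g^*N$.
\item A {\em cap} is a compact oriented $V$ with $\partial V=-P$, extensions $L_V$ and $N_V$ of $L$ and $g^*N$ as oriented bundles of ranks $2$ and $3$, and an extension of the spin structure to $TV\oplus L_V\oplus N_V$.
\end{itemize}
To find a cap, split $g^*N=\mu\oplus\R$. This is possible since the Euler class is $2$--torsion in $H^3(P;\Z)$, hence zero. The remaining data are a spin$^c$ structure on $P$ and the line bundle $L$. They bound, for $\Omega_1^{Spin^c}=\Omega_3^{Spin^c}=0$ implies $\Omega_3^{Spin^c}(\CP^\infty)=0$. Note that the resulting cap extends the chosen splitting, and that it can be taken to extend any given trivialisation of $L$.

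The bundles $f^*TM-TW$ and $L_V\oplus N_V$ glue to a stable bundle $\zeta$ on $W\cup V$, and we define
$$
\Delta(P)=w_4(\zeta)[W\cup V]\in\Z_2.
$$

\begin{lem}\label{delta}
The number $\Delta(P)$ is independent of the filling and the cap. It is additive and invariant under bordism.
\end{lem}
\begin{prf}
Changing the filling changes $\Delta$ by $w_4(f^*TM-TW)[W]$ for a map $f$ from a closed oriented $4$--manifold $W$. As $M$ is spin, this class is $f^*w_4(M)+w_2(W)^2+w_4(W)=f^*v_4(M)+v_4(W)$. The Wu class $v_4$ vanishes on every manifold of dimension less than $8$, so the change is zero.

Changing the cap changes $\Delta$ by $w_2(L_V)w_2(N_V)[V]$ for a closed oriented $V$. The spin condition gives $w_2(N_V)=w_2(L_V)+w_2(V)$, and the product vanishes by Wu's formula.

Finally, a bordism $U$ from $P$ to $P'$ can be attached either to a filling $W$ of $P$ or to a cap $V'$ of $P'$. Thus $W\cup U\cup V'$ computes both $\Delta(P)$ and $\Delta(P')$. Additivity is clear.
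\end{prf}

The next lemma is related to Ekholm's results on twisted double circles and the Smale invariant of immersions $S^3\to\R^5$~\cite{Ek}.

\begin{lem}\label{homological}
For a cycle given by a self--transverse immersion $P\to X\times S^1$, the sum $\Delta(P)+\tau(P)$ depends only on the class of $P$ in $H_3(X\times S^1;\Z)$.
\end{lem}
\begin{prf}
Since $MSO(2)\simeq K(\Z,2)$, homologous closed oriented submanifolds of codimension $2$ cobound an embedded oriented submanifold of $X\times S^1\times[0,1]$ (Thom~\cite{Th}). This settles the case of embeddings. In particular, $\Delta$ vanishes on embedded null--homologous cycles.

A double circle $C$ has a neighbourhood $U$ which is the mapping torus of the ball $B^4\subset\C^2$, with $P$ given by $z_1z_2=0$ and both discs carrying their complex orientation. The gluing map is the identity if $C$ is untwisted, and $(z_1,z_2)\mapsto(z_2,z_1)$ otherwise. Replace the two discs by the annulus $z_1z_2=\delta\beta(|z|)$, where $\delta>0$ is small and $\beta$ is a cut--off function equal to $1$ near $0$. This is compatible with both gluing maps. Doing so for all $C$ produces an embedded $P'$ homologous to $P$. By cutting and pasting, $P$ is bordant to $P'\sqcup\bigsqcup_CP_C$, where $P_C$ is the union of the piece removed and the piece inserted, the latter reversed.

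The cycle $P_C$ can be filled inside $U$. Hence $\Delta(P_C)$ depends only on the local model, on $N_{|U}$, and on the spin structure of $TU\oplus N$. But $N_{|U}$ is trivial, and an automorphism of it exchanges the two spin structures. So $\Delta(P_C)$ is a universal constant, $k_0$ for untwisted and $k_1$ for twisted circles. It remains to show that $k_0=0$ and $k_1=1$, which we do in a chart $\R^5$.

Take two round $3$--spheres meeting transversally in one circle. The circle is untwisted, and $\Delta$ vanishes on each sphere and on the resolution of their union. Thus $k_0=0$.

Next, compose the differential of the standard embedding $S^3\subset\R^5$ with a generator of $\pi_3\big(SO(5)\big)$. By Smale's theorem~\cite{Sm}, every monomorphism $TS^3\to\R^5$ is homotopic to the differential of an immersion, which we take self--transverse. Using balls as filling and cap, $\zeta$ differs from the bundle of the standard embedding by a generator of $\widetilde{KO}(S^4)$. This generator is the quaternionic Hopf bundle, which has $w_4\not=0$. So $\Delta=1$ for the immersion, while $\Delta=0$ for its resolution. This forces $k_1=1$.
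\end{prf}

\begin{lem}\label{link}
If $F\subset X$ is a closed oriented embedded hypersurface with $[F]\in\mc K$, then $\Delta(F\times\{pt\})=\lambda(F)$.
\end{lem}
\begin{prf}
Let $n$ be the normal field of $F$ in $X$, so that $L$ is trivialised by $n$ and $\partial_t$. Lift a filling to a self--transverse immersion $W\to M\times[0,\infty)$ meeting $M\times\{0\}$ orthogonally, exactly along $F$. Its normal bundle $\nu_W$ has rank $4$, represents $f^*TM-TW$, and restricts to $\R n\oplus N$ on $F$. Choose a cap extending the trivialisation of $L$. Then $\zeta$ is represented by the rank $4$ bundle $\nu_W\cup(\R\oplus N_V)$. Therefore $\Delta$ counts the zeros of a generic section of $\nu_W$ extending $n$. Let $W^+$ be the push--off along this section. Each double point of $W$ contributes two points to $W\cap W^+$, so $\Delta=W\cdot W^+$ modulo $2$. This intersection number is the linking number of the boundaries $F$ and $F^+$.
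\end{prf}

\begin{prf}[ of Theorem~\ref{orient}]
Lemmas~\ref{homological} and~\ref{link} show that $\lambda(F)$ depends only on $[F]$. Placing two hypersurfaces at different points of $S^1$ shows that $\lambda$ is additive.

Now consider a loop and the cycle $P=\partial\mc Y$. The homotopy following Proposition~\ref{sharp} identifies its plane bundle with $L$, and $g^*N$ with $\mu\oplus\R u$. We use $\mc Y$ as filling, and a cap $V$ over which $L$ and $\mu$ extend. Then $\zeta$ is represented by $\nu$, extended over $V$ as $L_V\oplus\mu_V$. This splitting extends $-J$ and $\omega_L$ over $V$ without zeros. Lemma~\ref{hopf} on $\mc Y\cup V$ and~(\ref{circles}) give
\begin{equation}\label{deltaloop}
\Delta(\partial\mc Y)=\ind(X,Y)+\chi(Y)+w_1\big(\Ind(X,\mc Y)\big)+\epsilon.
\end{equation}
For the constant loop at a fibre $Y$, this reads $\Delta(\partial Y\times S^1)=\ind(X,Y)+\chi(Y)$.

Let $F$ represent $\Phi$. By the K\"unneth formula, $\partial\mc Y$ is homologous in $X\times S^1$ to
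$$
P_0=(\partial Y\times S^1)\sqcup(F\times\{pt\}).
$$
A small regular homotopy of $\partial Y$ in $X$ makes $P_0$ self--transverse. Its double circles are either products of a double point of $\partial Y$ with $S^1$, or intersections of the two displayed pieces. None of them is twisted. Hence Lemmas~\ref{homological} and~\ref{link} yield
$$
\Delta(\partial\mc Y)+\tau=\Delta(P_0)=\ind(X,Y)+\chi(Y)+\lambda(\Phi).
$$
Comparison with~(\ref{deltaloop}) proves the formula.
\end{prf}

\begin{cor}
The unobstructed part of $\mf M_X$ is orientable if and only if $\epsilon=\lambda(\Phi)$ for every loop in it. If $\lambda=0$, for instance if $X$ is compact with $b_1(X)=0$, then its orientation bundle is isomorphic to that of the flat bundle $H^*(Y;\R)$. In that case its components consisting of rational homology balls are orientable, whether or not $X$ is spin.
\end{cor}

\section{Examples}\label{examples}
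We now show that both $\epsilon$ and $\lambda$ occur, with $M$ torsion--free, $X$ coassociative and $Y$ embedded.

\bigskip

{\bf Real Calabi--Yau $3$--folds.}
Let $K$ be a compact Ricci--flat K\"ahler $3$--fold with K\"ahler form $\kappa$ and normalised holomorphic volume form $\Omega$. Let $\iota$ be an antiholomorphic isometric involution without fixed points such that $\iota^*\Omega=\overline\Omega$. The form $\mathrm{Re}\,\Omega+dt\wedge\kappa$ descends to a torsion--free $G_2$--structure on
$$
M_K=(K\times\R/\Z)/\langle\widehat\iota\,\rangle,\qquad\widehat\iota(z,t)=(\iota z,-t).
$$
If $S\subset K$ is an invariant smooth complex surface, the image $X\cong S$ of $S\times\{1/4\}$ is coassociative. Every invariant smooth compact curve $\Sigma\subset S$, connected or not, gives an embedded associative
$$
Y_\Sigma=\big(\Sigma\times[-1/4,1/4]\big)/\langle\widehat\iota\,\rangle
$$
with boundary $\Sigma\subset X$. For these examples our orientation problem becomes that of real curves, studied by Cr\'etois~\cite{Cr} and by Georgieva and Zinger~\cite{GZ}. Computations on products similar to the following one appear in~\cite{Ga} and~\cite{LWZ}.

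\begin{lem}\label{unob}
If $H^1(\Sigma,N_{\Sigma/S})=0$, then $Y_\Sigma$ is unobstructed of index $h^0(\Sigma,N_{\Sigma/S})$.
\end{lem}
\begin{prf}
The value of the index follows from~(\ref{gw}). Lift an element $s$ of the kernel to $\Sigma\times[-1/4,1/4]$. There $\nu=N_{\Sigma/K}$, and $I=c(\partial_t)$ is its complex structure. For a unit vector $v\in T\Sigma$ and $w=Iv$, we get from~(\ref{cliff})
$$
\mb D=I(\partial_t+\mb R),\qquad\mb R=c(w)(\nabla_v+I\nabla_w).
$$
The operator $\mb R$ is formally self--adjoint on $\Sigma$, and its kernel consists of the holomorphic sections. As $N_{\Sigma/S}$ is a holomorphic subbundle, $\mb R$ maps its sections to sections of its orthogonal complement. So the last term vanishes in
$$
0=\|\mb Ds\|^2=\|\partial_ts\|^2+\|\mb Rs\|^2+\Big[\int_\Sigma\langle\mb Rs,s\rangle\Big]_{t=-1/4}^{t=1/4}.
$$
Therefore $s$ is independent of $t$, and is an $\iota$--invariant holomorphic section of $N_{\Sigma/S}$. These form a real vector space of dimension $h^0(\Sigma,N_{\Sigma/S})$. The kernel thus has dimension at most the index, and the cokernel is zero.
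\end{prf}

{\bf A projective plane.}
Let $S=\CP^1\times\CP^1$, with $\iota$ acting as the antipodal map $x\mapsto x^*$ on both factors. It lifts to an antilinear involution of the canonical bundle $K_S$. By Bertini's theorem there is a real section $q$ of $K_S^{-6}$ transverse to zero. The Weierstrass fibration $y^2=x^3+q$ over $S$ is a smooth projective $3$--fold $K$ with trivial canonical bundle, containing $S$ as its zero section. The involution extends to $K$, and is free because it is free on the base. Yau's theorem, applied to a K\"ahler class with $\iota^*[\kappa]=-[\kappa]$, makes $\iota$ an isometry, and a choice of phase gives $\iota^*\Omega=\overline\Omega$.

The curves $\Sigma=\{x,x^*\}\times\CP^1$ have trivial normal bundle in $S$. By Lemma~\ref{unob}, the associatives $Y_\Sigma\cong S^2\times[0,1]$ are unobstructed of index $2$. They are parametrised injectively by $\RP^2$, which is therefore a connected component of $\mf M_X$. Here $X\cong S^2\times S^2$ is simply--connected and spin, so $\lambda=0$. The non--trivial loop acts by $-1$ on $H^2(Y_\Sigma)$, whence $\epsilon=1$, in agreement with Theorem~\ref{orient}.

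The same pair $(M_K,X)$ gives an example with connected boundary. Smooth real anticanonical curves in $S$ are tori with normal bundle of degree $8$. They give an open subset of $\RP^8$ which is unobstructed of index $8$, hence open in $\mf M_X$. A generic real pencil is a Lefschetz pencil, so a singular real member would have exactly one singular point. This is impossible, as $\iota$ is free. Our open set thus contains a projective line, and is not orientable.

\bigskip

{\bf A Klein bottle in holonomy $G_2$.}
We use the following result of Joyce and Karigiannis (\cite{JK}, Thm.\ 1.1 and its proof in Section 6). Let $\alpha$ be a non--trivial involution of a compact torsion--free $G_2$--manifold $(M_0,\varphi)$ preserving $\varphi$, whose fixed locus is non--empty and carries a nowhere vanishing harmonic $1$--form. Then $M_0/\langle\alpha\rangle$ has a resolution $M$ with the same fundamental group, carrying torsion--free $G_2$--structures $\varphi_\delta$ which tend to $\varphi$ in $C^0$ away from the exceptional set as $\delta\to0$. Each $\varphi_\delta$ is cohomologous to a closed form equal to $\varphi$ outside a small neighbourhood of that set. The holonomy is $G_2$ if the fundamental group is finite.

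\begin{prp}
There is a compact simply--connected holonomy $G_2$--manifold with a coassociative $X\cong T^2\times S^2$ such that $\mf M_X$ has an unobstructed connected component diffeomorphic to the Klein bottle.
\end{prp}
\begin{prf}
Let $E=\C/\Z[i]$, let $K_0$ be the Kummer surface of $E\times E$, and put $K=E\times K_0$. The formulae
$$
\iota(z_0,z_1,z_2)=(\overline z_0+\tfrac12,\,\overline z_1,\,\overline z_2),\qquad\alpha(z_0,z_1,z_2)=(-z_0,\,z_1,\,\tfrac12-z_2)
$$
define commuting involutions of $K$. The first is free and conjugates $dz_0\wedge dz_1\wedge dz_2$, and the second preserves this form. Averaging a K\"ahler class on $K_0$, we find a Ricci--flat product metric for which both are isometries.

Let $C\subset K_0$ be the exceptional curve over the origin and $S=E\times C$. By Lemma~\ref{unob}, the curves $\{z_0,\overline z_0+\frac12\}\times C$ give unobstructed associatives of index $2$ in $M_0=M_K$. They form a component of the moduli space, namely the Klein bottle $E/(z_0\sim\overline z_0+\frac12)$.

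Let $\alpha$ act on $M_0$ by fixing $t$. Its fixed locus is the image of the disjoint sets
$$
\{2z_0=0\}\times K_0^\alpha\times\R/\Z\quad\mbox{and}\quad\{\mathrm{Re}\,z_0=\pm\tfrac14\}\times K_0^{\alpha\iota}\times\{0,\tfrac12\},
$$
where the fixed sets $K_0^\alpha$ and $K_0^{\alpha\iota}$ are non--empty surfaces. Since $\widehat\iota$ shifts $\mathrm{Re}\,z_0$ by $\frac12$, it permutes the components freely. Each component in $M_0$ is therefore the riemannian product of a circle and a surface, and has a non--zero parallel $1$--form.

The space $M_0/\langle\alpha\rangle$ is the quotient of $\C\times\R\times K_0$ by the group generated by $\alpha$, $\widehat\iota$ and the lattice $\Z[i]\times\Z$. This group is generated by elements with fixed points, namely the lifts $(z_0,t)\mapsto(m-z_0,t)$ of $\alpha$ and $(z_0,t)\mapsto(\frac12+k-\overline z_0,l-t)$ of $\alpha\widehat\iota$, where $m\in\Z[i]$ and $k,l\in\Z$. The quotient is thus simply--connected~\cite{Ar}, and the resolutions $(M,\varphi_\delta)$ have holonomy $G_2$.

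As $\alpha(C)$ lies over $(0,\frac12)$, it is disjoint from $C$. Hence the image of $S\times\R/\Z$, which contains $X$ and all our associatives, has a neighbourhood $U\subset M_0$ which embeds with compact closure in the smooth part of $M_0/\langle\alpha\rangle$. We regard $U$ as a subset of $M$.

We next improve the convergence on $U$. The metrics $g_\delta$ are Ricci--flat and converge to $g$ in $C^0$ near $\overline U$, so small balls have almost euclidean volume. By Anderson~\cite{An}, this bounds the harmonic radius from below, and a subsequence converges smoothly up to diffeomorphism. The limit is $g$, since the distance functions converge. We obtain embeddings $h_\delta:U\to M$, tending uniformly to the inclusion, with $h_\delta^*g_\delta\to g$ in $C^\infty$. The parallel forms $h_\delta^*\varphi_\delta$ then subconverge in $C^\infty$. The maps $h_\delta$ are uniformly Lipschitz, so $h_\delta^*(\varphi_\delta-\varphi)\to0$ uniformly, and $h_\delta^*\varphi\to\varphi$ weakly by the homotopy formula. Thus the limit of $h_\delta^*\varphi_\delta$ is $\varphi$.

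The restriction of $h_\delta^*\varphi_\delta$ to $X$ is exact. McLean's deformation map~\cite{McL} for this form therefore takes values in exact $3$--forms, and for $\varphi$ its linearisation $d:\Omega^2_+(X)\to d\Omega^2(X)$ is onto. The implicit function theorem gives coassociatives $X_\delta$ for $h_\delta^*\varphi_\delta$ which converge smoothly to $X$. Our Klein bottle is compact and unobstructed. So, by the implicit function theorem again, it persists as an unobstructed component of $\mf M_{X_\delta}$ for small $\delta$.
\end{prf}

{\bf Balls with odd self--linking.}
Our last example lies in flat space. Recall that the tangent space at $A$ to the grassmannian of associative planes consists of the maps $\beta:A\to A^\perp$ with $\sum e_i\times\beta e_i=0$, and that then $\beta-\beta^*\in\mf g_2$.

\begin{prp}
There is a non--compact embedded coassociative $X\subset\R^7$ and a loop of flat associative balls with boundary in $X$ for which $w_1=\lambda(\Phi)=1$.
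\end{prp}
\begin{prf}
Consider a loop of points $x(t)\in\R^7$ and associative planes $A(t)$ with $0\not=\dot x(t)\in A(t)^\perp$. Let $Y_t$ be the unit ball about $x(t)$ in $x(t)+A(t)$. The normal velocity of this family at $x(t)+y$ is
$$
a(t,y)=\dot x(t)+\dot A(t)y.
$$
We first arrange that $a$ has a single zero, which is transverse and interior. Fix an associative plane $A_0$ with basis $e_1,e_2,e_3$ and a unit vector $b\in A_0^\perp$. Put $\beta y=(y_1e_1+y_2e_2-2y_3e_3)\times b$, which is a tangent vector at $A_0$. Choose $h$ supported in $(-1,1)$ with $h(0)=2$. For $t\in[-1,1]$ set
$$
\gamma(t)=\exp\Big((\beta-\beta^*)\int_0^th\Big),\qquad A=\gamma A_0,\qquad\dot x=\gamma(tb+e_1\times b).
$$
In the frame $\gamma$ we have $a=tb+e_1\times b+h(t)\beta y$. This vanishes only at $t=0$, $y=-e_1/2$, and does so transversally. Complete $A$ to a loop which is constant on two further intervals, with values satisfying $A_1\cap A_2=0$. Extend $\dot x$ as a section of $A^\perp$ with $|\dot x|>\|\dot A\|$ outside $[-1,1]$, so that no new zeros arise. Since $A_1^\perp+A_2^\perp=\R^7$, we can modify $\dot x$ on the two intervals, keeping it non--zero, to achieve $\int\dot x\,dt=0$.

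The union $F$ of the spheres $\partial Y_t$ is immersed, with tangent spaces $T\partial Y_t\oplus\R a$. We may perturb $x$ freely, provided we replace $A(t)$ by the nearest associative plane orthogonal to the new $\dot x(t)$. Small perturbations preserve the property of $a$ just obtained, and also the disjointness of $\partial Y_t$ and $\partial Y_{t'}$ for $t\not=t'$ uniformly close. For the other pairs $(t,t')$, we can translate $Y_t$ in any direction while fixing $Y_{t'}$. As $3+3<7$, Sard's theorem makes $F$ embedded. The nearest point projection is real analytic, so analytic approximation of $x$ and $A$ also makes $F$ real analytic.

Now $\varphi_0$ vanishes on $F$, for $\varphi_0(v,w,a)=\langle u,a\rangle=0$. By~\cite{HL}, Thm.\ IV.4.3, a real analytic $3$--fold with this property lies in a locally unique coassociative. This gives an embedded coassociative $X\supset F$.

Along the boundary, $a$ is a nowhere vanishing section of $\nu_X$. Hence $\ind(X,Y)=1=\chi(Y)$ and $\omega_L=\theta_a(-J)$. Also $\epsilon=\tau=0$, since the $Y_t$ are embedded balls. Lemma~\ref{hopf} and~(\ref{circles}) give $w_1=1$, and Theorem~\ref{orient} gives $\lambda(\Phi)=1$.
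\end{prf}

\begin{thebibliography}{99}
\bibitem{AkSa} S.~Akbulut and S.~Salur, {\em Deformations in $G_2$ manifolds}, Adv.\ Math.\ 217 (2008).
\bibitem{An} M.~Anderson, {\em Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent.\ Math.\ 102 (1990).
\bibitem{Ar} M.~Armstrong, {\em The fundamental group of the orbit space of a discontinuous group}, Proc.\ Cambridge Philos.\ Soc.\ 64 (1968).
\bibitem{At1} M.~Atiyah, {\em $K$--theory and reality}, Quart.\ J.\ Math.\ 17 (1966).
\bibitem{At2} M.~Atiyah, {\em Bott periodicity and the index of elliptic operators}, Quart.\ J.\ Math.\ 19 (1968).
\bibitem{AS} M.~Atiyah and I.~Singer, {\em The index of elliptic operators IV, V}, Ann.\ of Math.\ 93 (1971).
\bibitem{BB} C.~B\"ar and W.~Ballmann, {\em Boundary value problems for elliptic differential operators of first order}, Surv.\ Differ.\ Geom.\ 17 (2012).
\bibitem{Ca} C.~Callias, {\em Axial anomalies and index theorems on open spaces}, Comm.\ Math.\ Phys.\ 62 (1978).
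\bibitem{Cr} R.~Cr\'etois, {\em D\'eterminant des op\'erateurs de Cauchy--Riemann r\'eels et application \`a l'orientabilit\'e d'espaces de modules de courbes r\'eelles}, arXiv:1207.4771.
\bibitem{CS} D.~Crowley and A.~Skopenkov, {\em Embeddings of non--simply--connected $4$--manifolds in $7$--space I}, arXiv:1611.04738.
\bibitem{Ek} T.~Ekholm, {\em Differential $3$--knots in $5$--space with and without self intersections}, Topology 40 (2001).
\bibitem{Fr} D.~Freed, {\em Two nontrivial index theorems in odd dimensions}, arXiv:dg-ga/9601005.
\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, {\em Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.
\bibitem{Ga} D.~Gayet, {\em Smooth moduli spaces of associative submanifolds}, Quart.\ J.\ Math.\ 65 (2014), arXiv:1011.1744.
\bibitem{GW} D.~Gayet and F.~Witt, {\em Deformations of associative submanifolds with boundary}, Adv.\ Math.\ 226 (2011), arXiv:0802.1283.
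\bibitem{GZ} P.~Georgieva and A.~Zinger, {\em Orientability in real Gromov--Witten theory}, arXiv:1308.1347.
\bibitem{HL} R.~Harvey and H.~B.~Lawson, {\em Calibrated geometries}, Acta Math.\ 148 (1982).
\bibitem{JR} R.~Jackiw and C.~Rebbi, {\em Solitons with fermion number $1/2$}, Phys.\ Rev.\ D 13 (1976).
\bibitem{Jo} D.~Joyce, {\em Conjectures on counting associative $3$--folds in $G_2$--manifolds}, arXiv:1610.09836.
\bibitem{JK} D.~Joyce and S.~Karigiannis, {\em A new construction of compact torsion--free $G_2$--manifolds by gluing families of Eguchi--Hanson spaces}, J.\ Differential Geom.\ 117 (2021), arXiv:1707.09325.
\bibitem{JU} D.~Joyce and M.~Upmeier, {\em Bordism categories and orientations of moduli spaces}, arXiv:2503.20456.
\bibitem{Ko} A.~Kovalev, {\em Deformations of calibrated submanifolds with boundary}, arXiv:1910.00978.
\bibitem{Ku} D.~Kucerovsky, {\em The $KK$--product of unbounded modules}, $K$--Theory 11 (1997).
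\bibitem{LWZ} N.~C.~Leung, X.~Wang and K.~Zhu, {\em Instantons in $G_2$ manifolds from $J$--holomorphic curves in coassociative submanifolds}, arXiv:1303.6728.
\bibitem{McL} R.~McLean, {\em Deformations of calibrated submanifolds}, Comm.\ Anal.\ Geom.\ 6 (1998).
\bibitem{Sm} S.~Smale, {\em The classification of immersions of spheres in Euclidean spaces}, Ann.\ of Math.\ 69 (1959).
\bibitem{Th} R.~Thom, {\em Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment.\ Math.\ Helv.\ 28 (1954).
\bibitem{WRL} J.~Wloka, B.~Rowley and B.~Lawruk, {\em Boundary value problems for elliptic systems}, Cambridge Univ.\ Press, 1995.
\end{thebibliography}
\end{document}
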